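\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cm}{\,\mathrm{cm}^2}
\newcommand{\e}[1]{\cdot10^{#1}}

\title{\bf Single Migdal electrons and Earth reflection: extending liquid argon experiments to dark matter below 10 MeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Migdal effect has taken liquid argon searches for dark matter--nucleon scattering down to masses of 40 MeV. Lighter particles mostly release a single electron, and the cross sections within reach make the Earth opaque. We treat this regime analytically, to all orders in the number of underground collisions. At the latitude of Gran Sasso an opaque Earth multiplies the daily mean flux of particles with speeds of 400--700 km/s by at least 1.6 at every depth, and the accompanying energy loss has a closed form. Using the published DarkSide-50 bound on spurious electrons, with an assumed effective mass of 10 kg, we exclude a band of cross sections for masses of 8--40 MeV. At 10 MeV it extends from $5.9\e{-32}$ to $4.9\e{-30}\cm$. Silicon limits remain stronger, but the same solution raises the signal behind the leading one by about 50\% over part of its range. Finally, we prove that scattered particles cannot reduce the sidereal modulation cast by the Earth's shadow. A search for it in the recorded argon data would gain a factor of 10--80 and reach 6 MeV.
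\end{abstract}

\tableofcontents

\section{Introduction}

Dark matter (DM) is known only through gravity, and searches for its collisions with nuclei have increasingly turned to masses below a GeV \cite{review}. There the nuclear recoil is too soft for a noble liquid detector. The collision can still be seen if the atom emits an electron, which is the Migdal effect \cite{Migdal,Ibe}, or a Bremsstrahlung photon \cite{KP}.

Grilli di Cortona, Messina and Piacentini \cite{GMP} showed with a simulated experiment that these signals take liquid argon (LAr) detectors down to 60--100 MeV. DarkSide-50 then set a limit down to 40 MeV with a threshold of four electrons \cite{DSM}. Few-electron xenon data probe lower masses \cite{BKK,EPSY,Qiao}, and the leading Migdal limits at and below tens of MeV now come from DAMIC-M \cite{DAMIC} and PandaX-4T \cite{PandaX}. Ref.~\cite{dark} proposes an annual modulation search with single electrons in xenon and leaves argon for future study.

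At these masses DM scatters appreciably in the Earth. Deflected particles are known to enhance the flux during part of the day \cite{CA,KCK,EK}. Multiple scattering has been treated by simulation \cite{EK,Qiao} and by numerical sums over scattering orders \cite{Capp,XX}. The daily modulation has been sought in silicon \cite{DAMICmod} and proposed as a Migdal signature in xenon \cite{Qiao}. Ref.~\cite{weather} studies it for DarkSide-50 with at least three electrons. Three ionizations cost over 42 eV, so such a search cannot go below about 12 MeV.

In this work we obtain what is, to our knowledge, the first Migdal limit from single electrons in argon. It reaches 8 MeV, five times lower than Ref.~\cite{DSM}. We also derive lower bounds on the daily mean rate and on its modulation that include every scattering order and apply to any target. They use classical radiative transfer theory and a reflection argument. All numbers were evaluated by hand from the formulas given.

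Section~\ref{sec:rates} derives the rates and the effect of the Earth. Section~\ref{sec:stat} describes the data and the statistical treatment. Section~\ref{sec:res} gives the limits and projections, and section~\ref{sec:concl} our conclusions.

\section{Migdal effect and photon Bremsstrahlung}
\label{sec:rates}

We consider a spin-independent contact interaction with equal cross section $\sigma_p$ on protons and neutrons. For $m_\chi\le40$ MeV the form factor is one and reduced masses can be replaced by $m_\chi$. We use the Standard Halo Model with $\rho_\chi=0.3$ GeV/cm$^3$, $v_0=238$ km/s, $v_{\rm esc}=544$ km/s and Earth speed $v_E=250$ km/s. For $294<v<794$ km/s the speed distribution is
\be
F(v)=\frac{v}{0.985\sqrt\pi\,v_0v_E}\left[e^{-(v-v_E)^2/v_0^2}-e^{-v_{\rm esc}^2/v_0^2}\right].
\ee

\subsection{Migdal effect}

A momentum transfer $Q$ gives the nucleus a velocity $v_N=Q/m_N$. To first order in $v_N$, the amplitude to reach an electronic state $n$ of excitation energy $\omega$ is $-im_ev_N\langle n|\sum_jz_j|0\rangle$. In terms of the oscillator strength $f$,
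\be
\frac{dP}{d\omega}=\frac{m_ev_N^2}{2\omega}\frac{df}{d\omega},\qquad
\frac{df}{d\omega}=\frac{m_e\sigma_\gamma}{2\pi^2\alpha}=\frac{\sigma_\gamma(\omega)}{109.8\ {\rm Mb\,eV}},
\label{eq:P}
\ee
where $\sigma_\gamma$ is the photoabsorption cross section. This relation, due to Liu et al.~\cite{Liu}, replaces the uncertain valence shell calculation by a measurement.

In argon $\sigma_\gamma$ is known to 1--3\%, and it lies between about 30 and 37 Mb from $\omega_1=16$ eV to $\omega_2=26$ eV \cite{SS}. We take 30 Mb in this window, i.e.\ $df/d\omega=f'=0.273$ eV$^{-1}$, and zero outside. This underestimates the signal.

\subsection{Photon Bremsstrahlung}

The photon emission probability is $dP_\gamma/d\omega=2\alpha|f_{\rm at}|^2v_N^2/(3\pi\omega)$, with $f_{\rm at}$ the atomic scattering factor \cite{KP}. Its ratio to eq.~\eqref{eq:P} is $\sigma_T|f_{\rm at}|^2/\sigma_\gamma$, where $\sigma_T$ is the Thomson cross section. For $|f_{\rm at}|\lesssim20$ this is below $10^{-5}$, so we drop this channel.

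\subsection{Rates in argon detectors}

Let $E=m_\chi v^2/2$ and $y=\sqrt{1-\omega/E}$. The momentum transfer lies between $m_\chi v(1\pm y)$, and $d\sigma/dQ^2=A^2\sigma_p/(4m_\chi^2v^2)$. Since $\int Q^2dQ^2=8m_\chi^4v^4W(y)$ with $W(y)=y(1+y^2)/2$, the ionization cross section is
\be
\sigma_M(v)=A^2\sigma_p\frac{m_em_\chi^2v^2}{m_N^2}f'\,\Delta J,\qquad
\Delta J=\int\frac{d\omega}{\omega}W(y)=J(y_1)-J(y_2).
\label{eq:sigM}
\ee
Here $J(y)=2\operatorname{artanh}y-2y-y^3/3$, and $y_i=\sqrt{1-\omega_i/E}$ is set to zero if $E<\omega_i$. Keeping only $v>400$ km/s, the rate without the Earth is
\be
R_0=\frac{7.01\e{34}}{\rm kg\,d}\,\frac{\sigma_p}{\rm cm^2}\,\frac{m_\chi}{\rm MeV}
\int_{400}^{794}dv\,F(v)\left(\frac{v}{10^3\,{\rm km/s}}\right)^3\Delta J .
\label{eq:R0}
\ee
Table~\ref{tab:rates} gives trapezoidal sums with a step of 25 km/s. For example, at 10 MeV the integrand at $v=550,575,\dots,775$ km/s is $0.68$, $2.89$, $5.28$, $7.21$, $8.36$, $8.60$, $7.75$, $6.01$, $3.90$, $1.68$ in units of $10^{-6}$ s/km.

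We also need the rate $R_0[L]$ obtained when every speed is reduced by $e^{-L}$ at fixed flux. It satisfies
\be
R_0[L]=R_0(m_\chi e^{-2L}),\qquad R_0[L]\ge(1-pL)R_0,\qquad p=2+2\frac{\langle W(y_1)\rangle}{\langle\Delta J\rangle},
\label{eq:slope}
\ee
with averages weighted by $v^3F$. The equality follows from eq.~\eqref{eq:sigM}. For the inequality, note that $\sigma_M\propto E\Delta J$. The derivative of $E\Delta J$ with respect to $\ln E$ is at most $E[\Delta J+W(y_1)]$, which increases with $E$, and $\ln E$ drops by $2L$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|cccccccc|}
\hline
$m_\chi$ [MeV] &6&7&8&10&15&20&30&40\\ \hline
$R_0$ [kg$^{-1}$d$^{-1}$] &0.124&0.734&2.25&9.18&50.5&117&274&433\\
$R_0'/R_0$ &0.01&0.28&0.48&0.70&0.82&0.73&0.63&0.61\\
$p$ &30&20&15&11.4&8.7&7.7&6.8&6.6\\ \hline
\end{tabular}
\caption{Rates without the Earth for $\sigma_p=10^{-32}\cm$. $R_0'$ is the contribution of speeds between 500 and 700 km/s.}
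\label{tab:rates}
\end{table}

\subsection{Effects of the Earth}

In rock of density $\rho$ and mass-weighted mean mass number $\bar A$, the inverse mean free path is $\Sigma=\sigma_p\rho\bar A/m_u$, with $m_u$ the atomic mass unit. A collision through an angle $\theta$ on a nucleus of mass $m_i$ lowers $\ln v$ by $(m_\chi/m_i)(1-\cos\theta)$. The mean over angles and species is $\eta=m_\chi/(\bar Am_u)$. For $\rho=2.7$ g/cm$^3$, $\bar A=24$ and a depth $d=1.4$ km,
\be
\tau\equiv\Sigma d=5.46\e{30}\frac{\sigma_p}{\rm cm^2},\quad
\tau_\oplus\equiv2R_\oplus\Sigma=4.97\e{34}\frac{\sigma_p}{\rm cm^2},\quad
\eta=4.47\e{-5}\frac{m_\chi}{\rm MeV}.
\ee
We work in the light DM limit (cf.\ Ref.~\cite{Capp}), in which scattering is isotropic and the loss is independent of direction. The neglected terms change the anisotropy of the kernel by $O(p\eta)\sim10^{-2}$.

Let $\mathbf w$ be the direction of the Earth's motion and $\mathbf n$ the direction from which a particle arrives. At fixed speed, $x=\mathbf n\cdot\mathbf w$ has density $a(x)\propto e^{\kappa x}$ on $[c,1]$, where
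\be
\kappa=\frac{2vv_E}{v_0^2},\qquad c=\frac{v^2+v_E^2-v_{\rm esc}^2}{2vv_E}.
\ee
Put $r=1/(e^{\kappa(1-c)}-1)$. Integration by parts gives the moments $a_\ell=\langle P_\ell(x)\rangle$:
\be
a_1=1-\frac1\kappa+r(1-c),\qquad
a_{\ell+1}=a_{\ell-1}-\frac{2\ell+1}{\kappa}a_\ell-r[P_{\ell+1}(c)-P_{\ell-1}(c)].
\ee

The zenith angle of $\mathbf w$ obeys $\cos\Theta=\sin\varphi\sin\delta+\cos\varphi\cos\delta\cos\psi$. Here $\psi$ is the sidereal phase, $\varphi=42.4^\circ$ the latitude, and $\delta=48^\circ$ the declination, fixed at its annual mean. By the addition theorem, $P_\ell(\cos\Theta)=g_\ell+h_\ell\cos\psi+\dots$, with
\begin{align}
g_\ell&=P_\ell(\sin\varphi)P_\ell(\sin\delta)=0.501,\ 0.060,\ 0.022,\ 0.154,\ 0.132,\ 0.011,\ -0.001,\dots\\
h_\ell&=\frac{2\cos\varphi\cos\delta}{\ell(\ell+1)}P_\ell'(\sin\varphi)P_\ell'(\sin\delta)=0.4941,\ 0.7428,\ 0.4155,\ 0.025,\ 0.039,\dots
\end{align}
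for $\ell=1,2,\dots$

\subsubsection{Daily mean flux in an opaque Earth}

For $\sigma_p\gtrsim10^{-33}\cm$ the mean free path is at most $0.04R_\oplus$, and we treat the Earth as a half-space. A unit beam arriving with zenith cosine $u>0$ produces at optical depth $\tau$ a flux $S(\tau,u)$, summed over directions and speeds. It is the unique bounded solution of
\be
S=e^{-\tau/u}+\Lambda S,\qquad \Lambda S(\tau)=\frac12\int_0^\infty E_1(|\tau-t|)S(t)\,dt,
\label{eq:Milne}
\ee
where $E_n$ are the exponential integrals. We set $S=0$ for $u<0$.

We use the following classical results \cite{RT}. The homogeneous equation is solved by $\tau+q(\tau)$, where the Hopf function $q$ increases from $1/\sqrt3$ to $0.7104$. The solution of eq.~\eqref{eq:Milne} is
\be
S(\tau,u)=H(u)\left[e^{-\tau/u}+\sqrt3\int_0^\tau[1+q'(t)]\,e^{-(\tau-t)/u}dt\right],
\label{eq:S}
\ee
and it tends to $S_\infty=\sqrt3\,uH(u)$ at large depth. Chandrasekhar's function $H$ is increasing, with $H(u)\ge1+1.9u$ and $H(1)=2.908$. Its moments $\int_0^1u^jH\,du$ are $2$, $1.1547$, $0.8204$, $0.6378$, $0.5222$, $0.4423$, $0.3836$ for $j=0,\dots,6$.

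Equation~\eqref{eq:S} shows that $S$ increases with $u$ and that $S\le\sqrt3H(1)[1+q(\infty)-q(0)]<5.71$. Dropping $q'\ge0$ gives $S\ge H[\sqrt3u+(1-\sqrt3u)e^{-\tau/u}]$. Hence
\be
S\ge H\min(1,\sqrt3u)\ge3u-0.13,\qquad S\ge(1-0.43e^{-\tau})S_\infty .
\label{eq:minor}
\ee

Define $e_\ell=\frac12\int_0^1SP_\ell\,du$. Integrating eq.~\eqref{eq:Milne} gives $e_0=E_2/2+\Lambda e_0$ and $e_1=E_3/2+\Lambda e_1$. Since $\Lambda1=1-E_2/2$ and $\Lambda\tau=\tau+E_3/2$, uniqueness implies $e_0=1$ and $e_1=q(\tau)$. The Earth therefore multiplies the daily mean flux of particles with incident speed $v$ by
\be
G(\tau,v)=1+3\,q(\tau)\,a_1\sin\varphi\sin\delta+\sum_{\ell\ge2}(2\ell+1)a_\ell e_\ell g_\ell .
\label{eq:G}
\ee

We now bound the sum uniformly in $\tau$. Because $S$ is increasing, $S/2$ is a mixture of uniform densities on intervals $[u_0,1]$ with $u_0\ge0$. Such a density has Legendre moments $(1+u_0)P_\ell'(u_0)/[\ell(\ell+1)]$. Minimizing these polynomials gives $e_2\ge0$ and $e_{3,4,5}\ge-0.133$.

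For the remaining terms, Parseval's identity gives
\be
\sum_{\ell\ge6}(2\ell+1)e_\ell^2\le\frac12\int_0^1 S^2du-1-3q^2\le3.71,
\ee
\be
\zeta^2\equiv\sum_{\ell\ge6}(2\ell+1)a_\ell^2=\kappa(1+2r)-\sum_{\ell=0}^5(2\ell+1)a_\ell^2 .
\ee
Bernstein's inequality $P_\ell(\sin\varphi)^2\le2/(\pi\ell\cos\varphi)$ gives $|g_\ell|\le0.114$ for $\ell\ge8$, and $g_6$ and $g_7$ are smaller. The moments $a_2,\dots,a_5$ are positive at the speeds considered. By the Cauchy--Schwarz inequality, at every depth,
\be
G\ge G_{\min}=1+0.868a_1-0.133\,(0.152a_3+1.386a_4+1.456a_5)-0.22\,\zeta .
\label{eq:Gmin}
\ee

Table~\ref{tab:G} shows that $G\ge1.6$ between 400 and 700 km/s. At higher speeds $G\ge1.29$: up to 750 km/s this follows from eq.~\eqref{eq:Gmin}, and beyond that from eq.~\eqref{eq:minor}, which gives $G\ge3a_1g_1-0.13$. At large depth $G$ lies between 1.8 and 2.2, reaching 2.12 at the end point of the halo.

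\begin{table}[t]
\centering\small
\begin{tabular}{|c|cccccc|ccc|}
\hline
$v$ [km/s]&$a_1$&$a_2$&$a_3$&$a_4$&$a_5$&$\zeta$&$G_{\min}$&$G(0)$&$G(\infty)$\\ \hline
400&0.728&0.392&0.166&0.061&0.017&0.02&1.61&1.64&1.82\\
500&0.789&0.488&0.238&0.097&0.038&0.05&1.64&1.70&1.89\\
600&0.840&0.585&0.330&0.145&0.050&0.11&1.66&1.74&1.95\\
700&0.902&0.727&0.515&0.307&0.137&0.36&1.61&1.80&2.03\\
750&0.947&0.847&0.711&0.554&0.392&1.40&1.32&1.85&2.08\\ \hline
\end{tabular}
\caption{Halo moments and daily mean enhancement at Gran Sasso. $G_{\min}$ is the bound \eqref{eq:Gmin}. The last two columns sum eq.~\eqref{eq:G} through $\ell=5$.}
\label{tab:G}
\end{table}

\subsubsection{Energy loss}

Weight each particle by $e^{-sL}$, where $L$ is its total loss in $\ln v$. The weighted flux $S_s$ obeys eq.~\eqref{eq:Milne} with $\Lambda$ multiplied by $1-s\eta+O(s^2\eta^2)$. We expand in $k=\sqrt{3s\eta}$, as in the theory of neutron moderation \cite{Marshak}.

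For $\tau\ll1/k$ the first correction solves the homogeneous equation, so $S_s=S+C(\tau+q)$. For $\tau\gg1$ the decaying solution is $Be^{-kτ}$. Matching the two in the overlap gives $C=-kS_\infty$ and $B=[1-kq(\infty)]S_\infty$. Both regions are described by
\be
S_s=S-S_\infty+S_\infty e^{-k[\tau+q(\tau)]}+O(k^2).
\ee
At $\tau=0$ this reproduces the known expansion $H(u)(1-ku)$ for weak absorption. The exponential is the Laplace transform of the distribution
\be
{\rm Prob}(L\le L_0)=\erfc\frac{b}{\sqrt{L_0}},\qquad b=\frac{\sqrt{3\eta}}{2}\,[\tau+q(\tau)].
\label{eq:Levy}
\ee
Let $D(v)$ be the mean of $\sigma_M(ve^{-L})/\sigma_M(v)$ under this distribution. To this order the daily mean rate is
\be
\bar R=\int dv\,\frac{dR_0}{dv}\Big\{G(\tau,v)-[1-D(v)]\,G(\infty,v)\Big\}.
\label{eq:Rbar}
\ee

Write $D$ for the rate-weighted average of $D(v)$. Averaging the two relations in eq.~\eqref{eq:slope} over eq.~\eqref{eq:Levy} gives
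\begin{align}
D&\ge(1+2\beta^2)\erfc\beta-\frac{2\beta}{\sqrt\pi}e^{-\beta^2},&\beta&=b\sqrt p,\label{eq:D1}\\
D&\ge\frac{R_0(m')}{R_0(m_\chi)}\,\erfc\frac{b}{\sqrt{\frac12\ln(m_\chi/m')}},&m'&<m_\chi.\label{eq:D2}
\end{align}
The first is the mean of $\max(0,1-pL)$. The second keeps only $L\le\frac12\ln(m_\chi/m')$.

For $m_\chi\ge10$ MeV at most 30\% of $R_0$ comes from speeds above 700 km/s, so the rate-weighted $G$ exceeds 1.5. Together with eq.~\eqref{eq:minor}, this yields
\be
\frac{\bar R}{R_0}\ge1.5-2.2(1-D)\quad(m_\chi\ge10\ {\rm MeV}),\qquad
\frac{\bar R}{R_0}\ge1.8D-0.95e^{-\tau}\quad(\text{any }m_\chi).
\label{eq:final}
\ee

\subsubsection{Sidereal modulation in a spherical Earth}

We now allow any cross section and any spherical Earth in which $\Sigma$ does not increase outwards. We show that \emph{the flux of particles scattered exactly $j$ times is a non-increasing function of $\Theta$, for every $j$, radius and speed}.

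We need one fact, proved by two-point symmetrization \cite{BT}. If $U$ and $V$ are non-decreasing, then $I(\mathbf z)=\int d\Omega_{\mathbf n}U(\mathbf z\cdot\mathbf n)V(\mathbf w\cdot\mathbf n)$ is non-decreasing in $\mathbf z\cdot\mathbf w$. To see this, take unit vectors with $\mathbf z\cdot\mathbf w\ge\mathbf z'\cdot\mathbf w$, and let $\mathbf n\to\mathbf n^*$ be the reflection exchanging them. Then
\be
I(\mathbf z)-I(\mathbf z')=\int_{\mathbf n\cdot(\mathbf z-\mathbf z')>0}d\Omega\,
[U(\mathbf z\cdot\mathbf n)-U(\mathbf z'\cdot\mathbf n)]\,[V(\mathbf w\cdot\mathbf n)-V(\mathbf w\cdot\mathbf n^*)],
\ee
and both brackets are non-negative.

The unscattered flux at a point $\mathbf r$ has this form, with $V=a$ and $U$ the transmission along the ray $\mathbf r+t\mathbf n$. Raising $\hat{\mathbf r}\cdot\mathbf n$ moves every point of the ray outwards, so $U$ is non-decreasing. This settles $j=0$.

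The next order is obtained by multiplying by $\Sigma$, redistributing the speeds, and integrating against $e^{-\tau(\mathbf r,\mathbf r')}/(4\pi|\mathbf r-\mathbf r'|^2)$, where $\tau(\mathbf r,\mathbf r')$ is the optical length of the segment. The first two operations are positive and do not involve angles. At fixed radii, opening the angle between $\mathbf r$ and $\mathbf r'$ lengthens the segment and moves each point $(1-t)\mathbf r+t\mathbf r'$ inwards. The kernel is thus non-decreasing in $\hat{\mathbf r}\cdot\hat{\mathbf r}'$. Applying the fact above on each shell completes the induction.

Every order and every speed therefore contributes non-negatively to the amplitude $\mathcal A=2\langle R\cos\psi\rangle_\psi$. We obtain a lower bound by keeping only unscattered particles of 500--700 km/s. We use it for $\sigma_p<10^{-33}\cm$, where the overburden ($\tau<0.006$) can be neglected.

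At these speeds $c>0$, so $a$ is a mixture of cones $x>x_0\ge0$. A direction with zenith cosine $-u<0$ and azimuth $\phi$ lies in such a cone when
\be
\cos\phi>\frac{x_0+u\cos\Theta}{\sqrt{1-u^2}\,\sin\Theta}.
\ee
The right side decreases with $\Theta$ for $\Theta\le90^\circ$, which holds all day because $\varphi+\delta>90^\circ$. The density $n(u,\Theta)$ of such arrivals thus increases with $\Theta$, and $K(u)\equiv-2\langle n\cos\psi\rangle_\psi\ge0$.

These particles are removed with probability at least $1-e^{-\tau_\oplus u}$. Put $K_j=\int_0^1u^jK\,du$. Since $(1-e^{-\tau_\oplus u})/u$ is convex, Jensen's inequality bounds the relative amplitude from below by
\be
\int_0^1K(u)(1-e^{-\tau_\oplus u})\,du\ge\frac{K_1^2}{K_2}\left(1-e^{-\tau_\oplus K_2/K_1}\right).
\ee
The Legendre series of $\max(-u,0)$ and of its square give
\be
K_1=\tfrac12h_1a_1-\tfrac5{16}h_2a_2+\tfrac3{32}h_4a_4-\dots,\qquad
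K_2=\tfrac38h_1a_1-\tfrac13h_2a_2+\tfrac7{48}h_3a_3-\dots
\ee
At 500, 600 and 700 km/s, $K_1=0.082,\,0.072,\,0.054$ and $K_2=0.040,\,0.031,\,0.018$. Hence
\be
\mathcal A\ge0.16\,(1-e^{-\tau_\oplus/3})\,R_0' .
\label{eq:A}
\ee

For an opaque Earth the amplitude follows from eq.~\eqref{eq:Rbar} with $g_\ell\to h_\ell$ and no monopole. At 600, 700 and 750 km/s the sums are $0.90,\,0.98,\,1.03$ at $\tau=0$ and $1.66,\,1.93,\,2.16$ at $\tau=\infty$. The cases needed below have $\tau<0.35$ and $1-D\le0.17$. Using the surface moments we adopt for them
\be
\mathcal A\simeq0.6\,R_0,
\label{eq:Athick}
\ee
which is an estimate rather than a bound.

\section{Sensitivity calculation and LAr data}
\label{sec:stat}

\subsection{Upper bound from the spurious electrons}

DarkSide-50 has studied isolated pulses of fewer than four electrons in its 46.4 kg target \cite{DSSE}. Their rate after the first 200 days is about 30 mHz, of which about 20 mHz has no identified parent event. From a linear fit of this component against the total ionization activity, the collaboration limits its activity-independent part to 7.5 mHz at 90\% C.L. A DM signal belongs to that part, so
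\be
M_{\rm eff}\,\bar R<648\ {\rm d}^{-1},
\label{eq:limit}
\ee
where $M_{\rm eff}$ is the target mass times the probability that one ionization is recorded.

We have no measurement of that probability. Extraction exceeds 99.9\%, and the electron lifetime of about 10 ms is much longer than the drift time. However, the trigger is fully efficient only above 30 photoelectrons, while one electron yields 17--23 in the central region \cite{DS18}. We therefore assume $M_{\rm eff}=10$ kg, about half of the central 19.4 kg \cite{DSM}.

\subsection{Expected sensitivity}

Given the sidereal phases of the events, form $Z=\sum_j\cos\psi_j$. Assume Poisson statistics, uniform phase coverage, and a background with no sidereal harmonic. For live time $T$ and total rate $\Gamma$, the mean of $Z$ is $M_{\rm eff}\mathcal AT/2$ and its variance is $\Gamma T/2$. With a flat prior on $\mathcal A\ge0$, the median outcome $Z=0$ gives the 90\% credible bound
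\be
\mathcal A_{90}=\frac{1.645}{M_{\rm eff}}\sqrt{\frac{2\Gamma}{T}} .
\label{eq:A90}
\ee
For $\Gamma=30$ mHz and $T=650$ d, about the live time of Ref.~\cite{DSM}, this is $0.46$ kg$^{-1}$d$^{-1}$. No prediction of the background normalization or spectrum is needed.

\section{Sensitivity to single Migdal electrons}
\label{sec:res}

Table~\ref{tab:res} gives our main result. Cross sections between $\sigma_{\rm low}$ and $\sigma_{\rm high}$ violate eq.~\eqref{eq:limit}.

The lower edge follows from eqs.~\eqref{eq:D1} and \eqref{eq:final}. For example, at 20 MeV and $4.3\e{-33}\cm$ we have $\tau+q=0.62$ and $\beta=0.045$. Then $D\ge0.903$ and $\bar R\ge1.29R_0=65$ kg$^{-1}$d$^{-1}$. The upper edge uses eq.~\eqref{eq:D2} and the second bound in eq.~\eqref{eq:final}, with $m'=7$ MeV for $m_\chi=8$ MeV, $m'=8$ MeV for 10 and 15 MeV, and $m'=10$ MeV otherwise.

\begin{table}[t]
\centering\small
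\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{Excluded by published data}&\multicolumn{2}{c|}{Expected from modulation}\\
$m_\chi$ [MeV]&$\sigma_{\rm low}$&$\sigma_{\rm high}$&DarkSide-50&500 t\,yr\\ \hline
6&--&--&$6\e{-32}\,^*$&$1\e{-33}\,^*$\\
7&--&--&$1.1\e{-32}\,^*$&$1\e{-33}\,^*$\\
8&$2.7\e{-31}$&$2.5\e{-30}$&$3.4\e{-33}\,^*$&$3.4\e{-34}$\\
10&$5.9\e{-32}$&$4.9\e{-30}$&$1\e{-33}\,^*$&$7.9\e{-35}$\\
15&$1.0\e{-32}$&$7.2\e{-30}$&$7.0\e{-34}$&$2.6\e{-35}$\\
20&$4.3\e{-33}$&$8.1\e{-30}$&$3.4\e{-34}$&$1.7\e{-35}$\\
30&$1.9\e{-33}$&$8.4\e{-30}$&$1.8\e{-34}$&$1.2\e{-35}$\\
40&$1.3\e{-33}$&$8.1\e{-30}$&$1.3\e{-34}$&$9.6\e{-36}$\\ \hline
\end{tabular}
\caption{Cross sections in cm$^2$ at the 90\% level, for $M_{\rm eff}=10$ kg in DarkSide-50. Starred entries use the estimate \eqref{eq:Athick} and are not taken below $10^{-33}\cm$, where the half-space solution stops applying. The other expected values use the bound \eqref{eq:A}.}
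\label{tab:res}
\end{table}

Deflection is essential for the upper edge. The straight-line estimate used in Ref.~\cite{GMP} would put it at $\tau=\eta^{-1}\ln(v_{\max}/v_{\rm th})$, with $v_{\rm th}$ the threshold speed. This corresponds to about $10^{-28}\cm$. There the argument of the error function in eq.~\eqref{eq:Levy} exceeds 20, and no signal survives.

These argon limits are weaker than the silicon limit of DAMIC-M \cite{DAMIC}. That limit uses the standard halo distribution, and eq.~\eqref{eq:Rbar} applies to it as well. At Modane, $\varphi=45.2^\circ$ and $g_{1,\dots,5}=0.527,\,0.084,\,0.015,\,0.146,\,0.156$, so the enhancements slightly exceed those of Table~\ref{tab:G}.

Consider the part of the DAMIC-M curve between $10^{-33}$ and $10^{-32}\cm$, where $\tau<0.07$. For $m_\chi\le10$ MeV and a response with slope $p\le15$, eq.~\eqref{eq:D1} gives $1-D\le0.11$. A signal from speeds of 400--700 km/s is then multiplied by at least $1.6-2.2\times0.11>1.35$, and by about 1.5 according to the summed series. The leading limit in this range should tighten by a similar factor. We have not repeated its likelihood fit.

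\subsection{Impact of theoretical uncertainties}

Equation~\eqref{eq:P} uses isolated atoms, as do Refs.~\cite{GMP,DSM}. They argue that the lower ionization energy of the liquid makes this conservative. We adopt it as an assumption. The lowest masses also depend on the fast tail of the halo.

The energy loss expansion has $k\lesssim0.2$ throughout the excluded band, so its $O(k^2)$ terms are a few percent. The half-space geometry is least accurate near $10^{-33}\cm$, because of curvature. For $\tau\gtrsim1$ the shape of the mountain matters, which affects $\sigma_{\rm high}$ and the 8 MeV entry. Equation~\eqref{eq:A} needs no model of the deep Earth beyond the monotonicity of $\Sigma$.

\subsection{Impact of the experimental effects}

The main uncertainty is $M_{\rm eff}$. For $m_\chi\ge10$ MeV, $\sigma_{\rm low}$ scales approximately as $1/M_{\rm eff}$. The existence of an exclusion is much less sensitive to it. At 10 MeV and $10^{-30}\cm$, eq.~\eqref{eq:final} gives $\bar R\ge0.69R_0=630$ kg$^{-1}$d$^{-1}$. This point is excluded for any $M_{\rm eff}\ge1.1$ kg, an overall efficiency of 2.4\%.

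One may also discard the linear fit and attribute all 20 mHz of uncorrelated events to DM. This is equivalent to dividing $M_{\rm eff}$ by 2.7, and it leaves an excluded band from 10 to 40 MeV.

\subsection{Projected sensitivity for future experiments}

The modulation test would improve $\sigma_{\rm low}$ by a factor of 10--80 with data already recorded. It requires event times, which are not public.

The last column of Table~\ref{tab:res} assumes 50 t for ten years, the scale of DarkSide-20k \cite{DS20k}, with the same efficiency and spurious rate per unit mass. Then $\mathcal A_{90}=6.0\e{-3}$ kg$^{-1}$d$^{-1}$. The uncertainty on the background spectrum, which stopped the gain with exposure in Ref.~\cite{GMP}, does not enter. Instead, any instrumental sidereal harmonic must be below $2\e{-3}$ of the rate for DarkSide-50 and $2\e{-5}$ for the larger detector.

\section{Conclusions}
\label{sec:concl}

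We combined the measured photoabsorption of argon, an analytic treatment of transport in the Earth, and the DarkSide-50 bound on spurious electrons. For the assumed efficiency, this lowers the mass reach of LAr for DM--nucleon scattering from 40 to 8 MeV. The kinematic end point for a 16 eV ionization is 4.6 MeV, so less than a factor of two remains.

Two results hold for any target. At the latitudes of Gran Sasso and Modane, an opaque Earth raises the daily mean flux at 400--700 km/s by at least 60\% at every depth, before energy loss is applied. In a spherical Earth, the sidereal amplitude is never smaller than that of the shadow alone.

We do not improve the limits above 40 MeV, and argon does not overtake silicon below that mass. The most useful next steps are a measurement of the single-electron efficiency, a sidereal analysis of the DarkSide-50 events, and a refit of the silicon data with eq.~\eqref{eq:Rbar}.

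\end{document}
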